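\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\f}{\mathbb F}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Permutations with Dependent Reduced Coordinates]{Permutations of $\f_q^n$ with Algebraically Dependent Reduced Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{algebraic independence, finite field, orthogonal system, permutation polynomial}

\subjclass[2020]{11T06, 11T55, 14R10}

\begin{abstract}
Let $\sigma$ be a permutation of $\f_q^n$, and let $F_1,\dots,F_n$ be the unique polynomials of degree less than $q$ in each variable that represent its coordinates. Bara\'nczuk and \'Slusarski asked whether $F_1,\dots,F_n$ must be algebraically independent. We show that the answer is negative over every finite field: for $n\ge 19q^{32}$ there are explicit counterexamples, which are multilinear and of degree at most three. For odd $q$ and these $n$, it follows that three is the least degree of an algebraically dependent representative of a permutation. We also determine, up to an absolute constant factor, the least transcendence degree of a representative of given degree, and we characterize the permutations that have a dependent representative over a given subfield.
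\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power and $\f_q$ the field of order $q$. A tuple $F=(F_1,\dots,F_m)$ of polynomials in $\f_q[X_1,\dots,X_n]$ is a {\em representative} of a map $\sigma:\f_q^n\to\f_q^m$ if $F(P)=\sigma(P)$ for all $P\in\f_q^n$. The representatives of the permutations of $\f_q^n$ are the {\em orthogonal systems} of $n$ polynomials in $n$ variables \cite{Lidl-Niederreiter, Niederreiter}; for $n=1$ they are the permutation polynomials. We call $F$ {\em reduced} if every $F_i$ has degree less than $q$ in each variable, and {\em multilinear} if these degrees are at most one. Every map has exactly one reduced representative. Put $\deg F=\max_i\deg F_i$, and define the {\em rank} of $F$ by
\[
\rk F=\operatorname{trdeg}_{\f_q}\f_q(F_1,\dots,F_m).
\]
We say that $F$ is {\em dependent} if $\rk F<m$.

A dependent tuple sends the affine space into a hypersurface, so one might expect that it cannot represent a permutation. Bara\'nczuk and \'Slusarski \cite{Baranczuk-Slusarski} showed that this is correct for $n\le 2$ and false for $n\ge 3$. A representative can be changed by arbitrary multiples of the polynomials $X_i^q-X_i$, however, and only the reduced one is determined by the permutation. They therefore posed the following problems for $n\ge 3$; see \cite[Open problems 8.3, 8.4 and 8.7]{Baranczuk-Slusarski}.
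\begin{itemize}
\item[(A)] Must the reduced representative of a permutation of $\f_q^n$ have rank $n$?
\item[(B)] What is the least degree $d_{q,n}$ of a dependent representative of a permutation of $\f_q^n$?
\item[(C)] When does a permutation of $\f_q^n$ have a dependent representative with coefficients in a given subfield of $\f_q$?
\end{itemize}

In degree two there is an obstruction. It comes from the midpoint argument commonly used to prove Wang's theorem \cite{Wang} on quadratic maps with constant Jacobian.

\begin{thm}\label{T1.1}
Let $q$ be odd, and let $F$ represent a permutation of $\f_q^n$. If $\deg F\le 2$, then $\rk F=n$.
\end{thm}

\begin{proof}
We may assume that $F(0)=0$. Let $\ell$ be the linear part of $F$. For $0\ne P\in\f_q^n$ we have $2\ell(P)=F(P)-F(-P)\ne 0$, so $\ell$ is invertible. If $h$ is a nonzero polynomial with lowest homogeneous part $h_0$, then $h(F)$ has lowest homogeneous part $h_0(\ell)\ne 0$.
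\end{proof}

Our main result (Theorem~\ref{T2.4}) is that in large dimension nothing of this kind holds in degree three, even for multilinear polynomials. It is proved in Section 2, and it answers (A) in the negative for every $q$ and every $n\ge 19q^{32}$. We do not determine the first $n$ at which (A) fails. In Section 3, we solve (B) for odd $q$ in the same range of $n$; for even $q$, the two values $2$ and $3$ remain possible. We also show there that the least rank of a representative of degree at most $d$ has order $1+n/(1+\log_qd)$, uniformly in $q$, $n$ and $d$. Section 4 contains a complete solution of (C).

\medskip

\noindent{\bf Remark.} Lowering the degree of a polynomial map to three by adding variables is a classical device, due to Bass, Connell and Wright \cite{Bass-Connell-Wright} and Yagzhev \cite{Yagzhev} in connection with the Jacobian conjecture. The matrix form that we use is that of the randomizing polynomials of Ishai and Kushilevitz \cite{Ishai-Kushilevitz}, and Applebaum, Ishai and Kushilevitz \cite{Applebaum-Ishai-Kushilevitz} observed that such encodings take permutations to permutations. What matters here is that they also preserve $n-\rk F$ while producing reduced polynomials. Over fields that are large in terms of the degree and the dimension, the relation between the rank of a polynomial map and the distribution of its values was studied by Dvir, Gabizon and Wigderson \cite{Dvir-Gabizon-Wigderson}.

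\section{The Construction}

We begin with an interpolation formula whose basis polynomials are Laurent monomials in three fixed polynomials. It rests on the familiar fact that the matrix $[(i-j)^2]$ has rank at most three and vanishes only on the diagonal.

Let $k\ge 1$, $X=(X_1,\dots,X_k)$, $M=q^k$ and $\f_q^k=\{P_1,\dots,P_M\}$. Choose a basis $\omega_1,\dots,\omega_k$ of $\f_{q^k}$ over $\f_q$. The norm form
\[
\nu(X)=\prod_{a=0}^{k-1}\bigl(\omega_1^{q^a}X_1+\cdots+\omega_k^{q^a}X_k\bigr)\in\f_q[X]
\]
has degree $k$, and its only zero in $\f_q^k$ is the origin. Define
\begin{equation}\label{2.1}
t_j=\nu(X-P_j),\qquad f_i=\prod_{j\ne i}t_j^{(i-j)^2},\qquad 1\le i,j\le M.
\end{equation}
Then $f_i(P_j)=0$ if and only if $j\ne i$.

\begin{lem}\label{L2.1}
Every map $\sigma:\f_q^k\to\f_q^m$ is represented by
\begin{equation}\label{2.2}
G=\sum_{i=1}^M\frac{f_i}{f_i(P_i)}\,\sigma(P_i),
\end{equation}
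and this representative satisfies $\rk G\le 3$ and $\deg G\le kq^{3k}/3$.
\end{lem}

\begin{proof}
It is clear that $G(P_j)=\sigma(P_j)$ for all $j$. For $a=0,1,2$, let $T_a=\prod_{j=1}^Mt_j^{j^a}$. Expanding $(i-j)^2$ gives
\[
f_i=T_0^{i^2}\,T_1^{-2i}\,T_2.
\]
Hence the coordinates of $G$ lie in $\f_q(T_0,T_1,T_2)$, and $\rk G\le 3$. Moreover,
\[
\deg f_i=k\sum_{j=1}^M(i-j)^2\le k\sum_{j=1}^{M-1}j^2\le\frac{kM^3}3.\qedhere
\]
\end{proof}

For $k=m=4$, \eqref{2.2} is dependent, but it is far from reduced. The number of variables needed to make it multilinear is governed by the following notion, which is an algebraic branching program written as a list.

\begin{defn}\label{D2.2}
Let $K$ be a field. A {\em chain of length $s$} is a sequence $\mu_1,\dots,\mu_s$ in $K[X]$ such that $\mu_1=1$ and
\[
\mu_a=\sum_{b<a}N_{ab}\,\mu_b,\qquad 1<a\le s,
\]
where $N_{ab}\in K[X]$ and $\deg N_{ab}\le 1$. The chain {\em spans} a tuple $G$ if every coordinate of $G$ is a $K$-linear combination of $\mu_1,\dots,\mu_s$.
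\end{defn}

Every $G$ is spanned by some chain, for instance by the monomials of degree at most $\deg G$ arranged by degree. Let $G\in K[X]^k$ be spanned by $\mu=(\mu_1,\dots,\mu_s)^T$. Let $N=[N_{ab}]$ be the corresponding strictly lower triangular $s\times s$ matrix, $L=I-N$, and $\varepsilon=(1,0,\dots,0)^T$. Writing $G$ as a column, we have
\begin{equation}\label{2.3}
L\mu=\varepsilon,\qquad G=C\mu=CL^{-1}\varepsilon
\end{equation}
for some $k\times s$ matrix $C$ over $K$.

Let $R$ be a lower unitriangular $s\times s$ matrix with new variables below the diagonal, $W$ a $k\times s$ matrix of new variables, and $U$ a column of $s$ new variables. Set
\begin{equation}\label{2.4}
A=RL,\qquad B=C+WL,\qquad V=AU+R\varepsilon,\qquad H=BU+W\varepsilon.
\end{equation}
We identify a lower unitriangular matrix with the list of its entries below the diagonal. Then
\begin{equation}\label{2.5}
F=(H,A,B,V)
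\end{equation}
consists of $n$ polynomials in the $n$ variables $(X,R,W,U)$, where
\begin{equation}\label{2.6}
n=k+\binom s2+ks+s.
\end{equation}

\begin{lem}\label{L2.3}
The tuple \eqref{2.5} has the following properties, where ranks are taken over $K$.
\begin{itemize}
\item[(i)] $F$ is multilinear and $\deg F\le 3$.
\item[(ii)] For every extension $K'$ of $K$, $F$ permutes $(K')^n$ if and only if $G$ permutes $(K')^k$.
\item[(iii)] $n-\rk F=k-\rk G$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The entries of $L$ have degree at most one. By \eqref{2.4}, each monomial of $F$ is therefore a product of at most one variable from $X$, at most one from $(R,W)$, and at most one from $U$.

\medskip
(ii) The inverse of a unitriangular matrix is polynomial in its entries. Hence
\[
\Theta:(X,R,W,U)\longmapsto(X,A,B,V)
\]
is a polynomial automorphism, with inverse given by
\[
R=AL^{-1},\qquad W=(B-C)L^{-1},\qquad U=A^{-1}V-L^{-1}\varepsilon.
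\]
Likewise,
\[
\Psi:(Y,A,B,V)\longmapsto(BA^{-1}V-Y,\,A,\,B,\,V)
\]
is a polynomial automorphism, being its own inverse. By \eqref{2.3} and \eqref{2.4},
\begin{equation}\label{2.7}
BA^{-1}V=BU+BL^{-1}\varepsilon=BU+CL^{-1}\varepsilon+W\varepsilon=G+H.
\end{equation}
Thus $F=\Psi\circ(G\times\mathrm{id})\circ\Theta$, and (ii) follows.

\medskip
(iii) By \eqref{2.7}, $K(F)=K(G,A,B,V)$. Since $\Theta$ is an automorphism, the $n-k$ entries of $A$, $B$ and $V$ are algebraically independent over $K(X)$, and hence over its subfield $K(G)$. Therefore $\rk F=\rk G+n-k$.
\end{proof}

The two lemmas together give our main result.

\begin{thm}\label{T2.4}
Let $q$ be any prime power and $n\ge 19q^{32}$. There is a permutation of $\f_q^n$ whose reduced representative $F$ is multilinear, has degree at most $3$, and satisfies
\[
\rk F\le n-\Bigl\lfloor\frac n{19q^{32}}\Bigr\rfloor<n.
\]
\end{thm}

\begin{proof}
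Take $k=4$, so that $M=q^4$, and let $G$ be the representative \eqref{2.2} of the identity map of $\f_q^4$. We first build a chain that spans $G$.

Suppose that a polynomial $g$ occurs in a chain. There are $34$ monomials of degree $1$, $2$ or $3$ in four variables. Append their products with $g$ to the chain in order of degree; each new term is a variable times an earlier term. Since $\deg t_j=4$, we may then append $gt_j$ for any chosen $j$. Thus one multiplication by some $t_j$ costs $35$ terms. By \eqref{2.1}, all of $f_1,\dots,f_M$ are obtained from $\mu_1=1$ by
\[
\sum_{i,j=1}^M(i-j)^2=\frac{M^2(M^2-1)}6
\]
such multiplications. Hence $G$ is spanned by a chain of length
\[
s=1+\frac{35M^2(M^2-1)}6\le 6q^{16}.
\]

Let $F_0$ be the resulting tuple \eqref{2.5}. By \eqref{2.6}, its number of variables is
\[
n_0=\frac{s^2+9s+8}2\le 18q^{32}+27q^{16}+4<19q^{32}.
\]
By Lemmas~\ref{L2.1} and \ref{L2.3}, $F_0$ is multilinear of degree at most $3$, permutes $\f_q^{n_0}$, and has rank at most $n_0-1$.

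Now let $F$ consist of $\lfloor n/n_0\rfloor$ copies of $F_0$ in disjoint sets of variables, followed by the remaining variables. Then $F$ permutes $\f_q^n$, $\deg F\le 3$, and $\rk F\le n-\lfloor n/n_0\rfloor$. Since $F$ is multilinear, it is the reduced representative of the permutation that it induces.
\end{proof}

\begin{rmk}\label{R2.5}\rm
For examples of bounded degree, the dimension has to grow with $q$. By a form of Perron's theorem \cite{Beecken-Mittmann-Saxena}, a dependent tuple of degree at most $d$ and rank $r$ satisfies a nonzero polynomial relation of degree at most $d^r$. If the tuple represents a permutation of $\f_q^n$, then this relation vanishes on $\f_q^n$, so its degree is at least $q$. Hence $d^{n-1}\ge q$. In particular, a cubic example requires $n\ge 1+\log_3q$.
\end{rmk}

\begin{ques}\label{Q2.6}
What is the least $n$ for which some permutation of $\f_q^n$ has a dependent reduced representative? Is it bounded independently of $q$?
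\end{ques}

\section{Degree and Rank}

\subsection{The least degree}

Recall the number $d_{q,n}$ from Problem (B). For $n\ge 4$, Remark~\ref{R2.5} and Lemma~\ref{L2.1}, the latter applied to the first four coordinates, give
\[
q^{1/(n-1)}\le d_{q,n}\le\frac43\,q^{12}.
\]
For large $n$, we can be much more precise.

\begin{thm}\label{T3.1}
Let $n\ge 19q^{32}$. Then $d_{q,n}=3$ if $q$ is odd, and $d_{q,n}\in\{2,3\}$ if $q$ is even.
\end{thm}

\begin{proof}
By Theorem~\ref{T2.4}, $d_{q,n}\le 3$. An affine bijection has rank $n$, so $d_{q,n}\ge 2$. For odd $q$, Theorem~\ref{T1.1} excludes the value $2$.
\end{proof}

\subsection{The least rank}

We next ask how far the rank can fall below $n$. Our lower bounds come from a count of dimensions.

\begin{lem}\label{L3.2}
Let $F$ represent a permutation of $\f_q^n$, and let $r=\rk F$.
\begin{itemize}
\item[(i)] If $F$ is reduced, then $r\ge n/(2+\log_qn)$.
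\item[(ii)] If $\deg F\le d$, then $r\ge n/(6+2\log_qd)$.
\end{itemize}
\end{lem}

\begin{proof}
Since $F$ is not constant, $r\ge 1$. After renumbering the variables, we may assume that $X_{r+1},\dots,X_n$ are algebraically independent over $\f_q(F)$. Consider the $q^n$ polynomials
\begin{equation}\label{3.1}
F_1^{a_1}\cdots F_n^{a_n},\qquad 0\le a_1,\dots,a_n<q.
\end{equation}
As $F$ permutes $\f_q^n$, they induce linearly independent functions, so they are linearly independent over $\f_q$.

They remain linearly independent over $E=\f_q(X_{r+1},\dots,X_n)$. Indeed, after denominators are cleared, a linear relation over $E$ becomes a vanishing polynomial in $X_{r+1},\dots,X_n$ whose coefficients are $\f_q$-linear combinations of the polynomials \eqref{3.1}. These coefficients lie in $\f_q(F)$, so they all vanish, and the relation is trivial. We may thus regard \eqref{3.1} as $q^n$ linearly independent elements of the $E$-vector space $E[X_1,\dots,X_r]$.

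\medskip
(i) Each of these elements has degree at most $n(q-1)^2$ in every variable. Hence
\[
q^n\le\bigl(n(q-1)^2+1\bigr)^r\le(nq^2)^r.
\]

\medskip
(ii) Each of them has total degree at most $n(q-1)d$. With $\rho=n/r$, we get
\[
q^n\le\binom{n(q-1)d+r}r\le(eqd\rho)^r.
\]
The inequality $ex\le e^x$ with $x=(\rho\ln 2)/2$ gives $e\rho\le 4\cdot 2^{\rho/2}\le q^{2+\rho/2}$. Therefore $q^\rho\le dq^{3+\rho/2}$, that is, $\rho\le 6+2\log_qd$.
\end{proof}

For $d\ge 1$, let $\tau_q(n,d)$ be the least rank of a tuple of degree at most $d$ that represents a permutation of $\f_q^n$.

\begin{thm}\label{T3.3}
For all $q$, $n$ and $d$,
\[
\frac n{6(1+\log_qd)}\le\tau_q(n,d)\le\frac{27n}{1+\log_qd}+3.
\]
\end{thm}

\begin{proof}
The lower bound follows from Lemma~\ref{L3.2} (ii). Let $\lambda=\log_qd$. If $\lambda<4$, the upper bound exceeds $n$ and there is nothing to prove. Otherwise, put $k=\lfloor\lambda/4\rfloor\ge 1$, so that $1+\lambda<4k+5\le 9k$. Divide the variables into $\lceil n/k\rceil$ blocks of size at most $k$, and represent the identity map on each block by Lemma~\ref{L2.1}. The resulting tuple has degree at most $kq^{3k}/3\le q^{4k}\le d$, and its rank is at most
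\[
3\Bigl\lceil\frac nk\Bigr\rceil\le\frac{27n}{1+\lambda}+3.\qedhere
\]
\end{proof}

For reduced representatives, a gap remains between Theorem~\ref{T2.4} and Lemma~\ref{L3.2} (i).

\begin{ques}\label{Q3.4}
Is there a constant $c_q>0$ such that the reduced representative of every permutation of $\f_q^n$ has rank at least $c_qn$?
\end{ques}

\section{Coefficients in a Subfield}

Let $K=\f_{q_0}$ be a subfield of $\f_q$, let $X=(X_1,\dots,X_n)$, and let $\phi$ be the map that raises every coordinate of a point to the power $q_0$. A map $\f_q^n\to\f_q^m$ with a representative over $K$ commutes with $\phi$. Conversely, suppose that a map commutes with $\phi$. Raising the coefficients of its reduced representative to the power $q_0$ yields a reduced representative of the same map, so these coefficients lie in $K$. We use this observation without further mention.

Let $O_1,\dots,O_M$ be the orbits of $\phi$ on $\f_q^n$; note that $M\ge 2$. If $|O_i|=a$, then $\f_{q_0^a}\subset\f_q$, and $O_i$ can be mapped bijectively, and compatibly with $\phi$, onto the conjugates of a generator of $\f_{q_0^a}^*$. Hence there is a polynomial $\theta\in K[X]$ that has no zero in $\f_q^n$ and is injective on each $O_i$. The next lemma takes the place of \eqref{2.1}.

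\begin{lem}\label{L4.1}
There exist $S,Y\in K[X]$ and $g_1,\dots,g_M\in K[X]\cap K(S,Y)$ such that, for $P\in\f_q^n$,
\[
g_i(P)=\begin{cases}
\theta(P)&\text{if}\ P\in O_i,\cr
0&\text{if}\ P\notin O_i.
\end{cases}
\]
\end{lem}

\begin{proof}
Let $e_i\in K[X]$ represent the indicator function of $O_i$, and define recursively
\[
u_i=1-e_i\,u_1\cdots u_{i-1},\qquad 1\le i\le M.
\]
By induction, $u_i$ takes the value $0$ on $O_i$ and the value $1$ on the other orbits. Since $u_i\equiv 1\pmod{u_j}$ for $j<i$, the ideals $(u_1),\dots,(u_M)$ of $K[X]$ are pairwise comaximal. Put $S=u_1\cdots u_M\ne 0$ and $c=M^2$. By the Chinese remainder theorem, there exists $Y\in K[X]$ with
\begin{equation}\label{4.1}
Y\equiv S^i+\theta S^c\pmod{u_i^{c+1}},\qquad 1\le i\le M.
\end{equation}
Let $v_i=\sum_{j\ne i}\min\{i,j\}$, so that $v_i<c$, and define
\[
z_i=\frac 1{S^{v_i}}\prod_{j\ne i}(Y-S^j),\qquad g_i=z_i^{2c}\,\frac{Y-S^i}{S^c}.
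\]
Both belong to $K(S,Y)$.

Let $j\ne i$. By \eqref{4.1}, $Y-S^j$ is divisible by $u_j^c$ and by $u_i^{\min\{i,j\}}$. By comaximality, $z_i$ is therefore a polynomial, and it is divisible by $u_j$ for every $j\ne i$. Since $u_i^c$ divides $Y-S^i$, the same is true of $g_i$. In particular, $g_i$ vanishes on $O_j$ for $j\ne i$.

Now let $P\in O_i$. In the local ring of rational functions regular at $P$, the polynomials $u_j$ with $j\ne i$ are units, so $S$ and $u_i$ generate the same ideal. Thus \eqref{4.1} reads $Y\equiv S^i+\theta S^c\pmod{S^{c+1}}$ in this ring, where $S(P)=0$ and $c>M$. It follows that $(Y-S^j)/S^{\min\{i,j\}}$ takes the value $-1$ at $P$ if $j<i$ and the value $1$ if $j>i$, while $(Y-S^i)/S^c$ takes the value $\theta(P)$. Hence $z_i(P)=\pm1$ and $g_i(P)=\theta(P)$.
\end{proof}

\begin{thm}\label{T4.2}
A map $\sigma:\f_q^n\to\f_q^m$ has a representative of rank at most $2$ with coefficients in $K$ if and only if it commutes with $\phi$. In particular, for $n\ge 3$, a permutation of $\f_q^n$ has a dependent representative over $K$ if and only if it commutes with $\phi$.
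\end{thm}

\begin{proof}
The condition is necessary for any representative over $K$ to exist. Assume that it holds. For each $i$, consider the map $\f_q\to\f_q^m$ that sends $\theta(P)$ to $\sigma(P)$ for $P\in O_i$ and sends all other elements to $0$. It is well defined and commutes with $\phi$, so it has a representative $h_i\in K[T]^m$. Since $\theta$ has no zero in $\f_q^n$, we have $h_i(0)=0$. By Lemma~\ref{L4.1},
\[
G=\sum_{i=1}^Mh_i(g_i)
\]
represents $\sigma$, and its coordinates lie in $K[X]\cap K(S,Y)$. Hence $\rk G\le 2$.
\end{proof}

Finally, combining Theorem~\ref{T4.2} with Section 2 gives counterexamples to (A) that are defined over the prime field and work over any prescribed finite set of its finite extensions at once.

\begin{cor}\label{C4.3}
Let $p$ be a prime and $J\ge 1$. For every sufficiently large $n$, there is a dependent multilinear tuple $F\in\f_p[X_1,\dots,X_n]^n$ of degree at most $3$ that permutes $\f_{p^j}^n$ for all $1\le j\le J$.
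\end{cor}

\begin{proof}
Let $q=p^{J!}$. By Theorem~\ref{T4.2}, the identity map of $\f_q^3$ has a representative $G$ over $\f_p$ with $\rk G\le 2$. It induces the identity on $\f_{p^j}^3$ for every $j\le J$. Apply Lemma~\ref{L2.3} over $\f_p$ to any chain that spans $G$, and append further variables as identity coordinates.
\end{proof}

\end{document}
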